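\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lift}{\widehat{G}}
\newcommand{\MinLin}{\textnormal{\textsc{Min-2-Lin}}}
\newcommand{\ASAT}{\textnormal{\textsc{Almost 2-SAT}}}
\newcommand{\LL}{\textnormal{\textsc{2-List Labelling}}}
\newcommand{\runtime}{\bigoh^*(2^{\bigoh(k\log k)})}
\newcommand{\problem}[3]{%
  \begin{center}\fbox{\begin{minipage}{0.95\textwidth}
  #1\\[4pt]
  \begin{tabular}{lp{0.77\textwidth}}
  \textsc{Instance:} & #2\\
  \textsc{Parameter:} & $k$.\\
  \textsc{Task:} & #3
  \end{tabular}\end{minipage}}\end{center}}

\title{Almost Consistent Linear Equations via Lists of Size Two}
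\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\MinLin(\D)$ we are given linear equations over a ring $\D$, each in at
most two variables, and we may delete equations of total weight at most $k$ to
make the rest solvable. Dabrowski, Jonsson, Ordyniak, Osipov and Wahlstr\"om
proved that this problem is fixed-parameter tractable in $k$ over every
effective Euclidean domain. Their proof combines important balanced subgraphs,
obtained by LP-branching, with a \textsc{MinCSP} algorithm based on flow
augmentation. We give a short, self-contained proof that uses neither. Its main
step is a counting argument about minimum cuts which, after bounded branching,
leaves every variable with at most two candidate labels. Important cuts and the
Chinese Remainder Theorem then reduce the problem to \ASAT. The algorithm is
deterministic, and its dependence on the parameter is $2^{\bigoh(k\log k)}$
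instead of $2^{k^{\bigoh(1)}}$.
\end{abstract}

\section{Introduction}

A natural measure of how far a linear system is from being solvable is the
number of equations that must be discarded. Computing this number is NP-hard
even with two variables per equation, and several central graph problems are
special cases. Over the two-element field one obtains \textsc{Bipartization},
over the rationals \textsc{Multiway Cut}, and over the integers
\textsc{Multicut}, all in their edge-deletion versions.

Dabrowski et al.~\cite{DJOOW} gave a common explanation for the fixed-parameter
tractability of these problems: the two-variable problem is fixed-parameter
tractable over every effective Euclidean domain. The purpose of this paper is
to prove their theorem by elementary means.

\medskip\noindent\textbf{Background.}
A \emph{two-variable system} over a ring $\D$ is a finite multiset of equations
$au+bv=c$, where $a,b,c\in\D$ and $u,v$ are variables. It is \emph{consistent}
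if it has a solution in $\D$.

\problem{$\MinLin(\D)$}
{A two-variable system $S$ over $\D$ with positive integer weights on the
equations, and an integer $k$.}
{Find $Z\subseteq S$ of weight at most $k$ for which $S-Z$ is consistent, or
report that there is none.}

After iterative compression~\cite{RSV}, the algorithm of~\cite{DJOOW} has two
main stages. The first removes certain cycles by enumerating \emph{important
balanced subgraphs}, whose theory is developed from the half-integrality and
persistence of an LP for biased graphs~\cite{W17}. The second solves a cut
problem with disjunctive requests by calling a \textsc{MinCSP} algorithm based
on \emph{flow augmentation}~\cite{KKPW}. The journal version~\cite{DJOOWj}
extends the theorem to domains with a Helly property, and later work on modular
equations~\cite{DJOOW26} builds further on the same two tools. We know of no
earlier proof that avoids them.

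\medskip\noindent\textbf{Results.}
We prove the main theorem of~\cite{DJOOW} with a better running time.

\begin{theorem}\label{thm:main}
For every effective Euclidean domain $\D$, the problem $\MinLin(\D)$ can be
solved deterministically in $\runtime$ time.
\end{theorem}

Here $\bigoh^*$ suppresses factors polynomial in the bit-size of the input.
In~\cite{DJOOW} this bound is obtained for fields, and it is singled out as a
challenge for the general case. It matches the bound of Chu et al.~\cite{Chu}
for \textsc{Multicut}. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{0.38\textwidth}|p{0.36\textwidth}|}
\hline
 & Dabrowski et al.~\cite{DJOOW} & This paper\\
\hline\hline
Cycles & Biased graphs, a half-integral LP, important balanced subgraphs
       & Counting edges of a minimum cut\\
\hline
Cutting & \textsc{MinCSP} and flow augmentation & Important cuts and \ASAT\\
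\hline
Arithmetic & Structure theory of two-variable systems over $\D$
       & Propagation in the field of fractions, Chinese remaindering\\
\hline
Time & $\bigoh^*(2^{k^{\bigoh(1)}})$ & $\runtime$\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\end{table}

\medskip\noindent\textbf{Lists of size two.}
Iterative compression provides $\bigoh(k)$ equations whose removal makes the
system consistent. Call their variables \emph{terminals}, and view the other
equations as the edges of a graph. Once a solution is deleted from this graph,
components without terminals are automatically consistent, and we leave them
\emph{blank}. In every other component, each variable is an affine function of
one terminal, and we call this function its \emph{label}. A variable can have
exponentially many possible labels, since different paths give different
functions. We show that, after branching into $2^{\bigoh(k\log k)}$ cases, only
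two remain per variable. The requirement that the labels take values in $\D$
forbids only \emph{pairs} of labels. What is left is then nearly an instance of
\ASAT, and important cuts take care of the third option of being blank.

\medskip\noindent\textbf{Sources of the ideas.}
The plan of covering the terminal-free components, reducing to two choices per
vertex and finishing with \ASAT{} is due to Marx and Razgon~\cite{MR}, who used
it for \textsc{Multicut}. Chu et al.~\cite{Chu} made it faster, using an LP and
isolating separators for the reduction to two choices. These algorithms are the
closest relatives of ours. We carry out that reduction for arbitrary
permutation constraints, and this makes a separate treatment of cycles
unnecessary.

The cut function of Section~\ref{sec:labelling} is the relaxation of
\textsc{Unique Label Cover} of Iwata, Wahlstr\"om and Yoshida~\cite{IWY}, who
also use the fact that erasing multiply labelled vertices does not increase it.
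Our Lemma~\ref{lem:two} comes from the equality case of this fact. It extends
the known observation that a vertex of a connected graph lies on the terminal
side of minimum isolating cuts for at most two terminals.
Lemma~\ref{lem:lambda} is the pair-cut branching of Kratsch and
Wahlstr\"om~\cite{KW}, implemented by local path reversals as in~\cite{CHILP}.
Lemma~\ref{lem:cover} is a deterministic form of the sampling of important
cuts~\cite{LM,MR}, using the hashing of~\cite{FKS}. The insight that
divisibility obstructions come in pairs is from~\cite{DJOOW}.

\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:labelling} produces the lists, and Section~\ref{sec:lists}
chooses labels from them. Both are purely combinatorial.
Section~\ref{sec:algorithm} adds the algebra and proves
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains closing remarks.

\medskip\noindent\textbf{Preliminaries and notation.}
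\emph{Effective} means that arithmetic in $\D$ takes polynomial time and does
not blow up bit-sizes. Precisely, we use that the following can be done in
polynomial time:
\begin{enumerate}[(E1)]
\item computing the sum or the product of a list of elements;
\item deciding whether one equation $ax+by=c$ has a solution in $\D$.
\end{enumerate}
The algorithm of~\cite{DJOOW} relies on the same primitives. There, (E2) is
supplied by the extended Euclidean algorithm. The size bound behind (E1) is
stated there for products, and is used for sums as well when variables are
eliminated along a path. Indeed, the case $k=0$ already includes testing
whether a long sum vanishes.

Graphs may have parallel edges but no loops. We write $\delta(C)$ for the set
of edges with exactly one end in $C$; these edges \emph{leave} $C$. The
function $|\delta(\cdot)|$ is submodular. Given a vertex set $W$, a nonempty
connected set $C$ disjoint from $W$ is \emph{important} if every connected
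$C'\supsetneq C$ disjoint from $W$ has $|\delta(C')|>|\delta(C)|$. We use two
textbook facts (see~\cite{book}). To keep the whole argument in view, we recall
their short proofs in Appendix~\ref{app}.

\begin{proposition}[\cite{CLL,Marx}]\label{prop:important}
Each vertex lies in at most $4^j$ important sets $C$ with $|\delta(C)|\le j$,
and these can be listed in $\bigoh^*(4^j)$ time.
\end{proposition}

\begin{proposition}[\ASAT~\cite{KW,RO}]\label{prop:sat}
Given a multiset of clauses with one or two literals each and an integer $b$,
in $\bigoh^*(6^b)$ time we can find an assignment falsifying at most $b$
clauses, if one exists.
\end{proposition}

\section{Graph Labelling}\label{sec:labelling}

In this section we express partial assignments as cuts in an auxiliary graph,
and use minimum cuts to restrict every vertex to two labels.

\subsection{Labellings and the Lift}

A \emph{constraint graph} over a possibly infinite alphabet $\Sigma$ is a graph
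$G=(V,E)$ with $n$ vertices in which every edge $e$, with its ends ordered as
$u,v$, carries a permutation $\pi_e$ of $\Sigma$. Its \emph{lift} $\lift$ has
the \emph{nodes} $V\times\Sigma$, and we say that $(v,p)$ lies \emph{above}
$v$. For every such $e$ and every $p\in\Sigma$, the lift has an edge joining
$(u,p)$ to $(v,\pi_e(p))$. These edges lie above $e$, and they form a perfect
matching between the nodes above $u$ and those above $v$. For a finite set $U$
of nodes, $d(U)$ is the number of edges of $\lift$ leaving $U$.

The lift is only explored locally. Until Section~\ref{sec:algorithm}, applying
$\pi_e^{\pm1}$ or comparing two labels counts as one step.

A \emph{labelling} is a set $P$ of nodes with at most one node above each
vertex, and a \emph{2-list} is a set with at most two. If $(v,p)\in P$, then
$v$ has the \emph{label} $p$. Vertices without a label are \emph{blank}. We say
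that $P$ \emph{breaks} an edge $e$ of $G$ if some edge above $e$ leaves $P$.
This can happen in two ways:
\begin{itemize}
\item exactly one end of $e$ is blank, and then one edge above $e$ leaves $P$;
\item the ends have labels not matched by $\pi_e$, and then two such edges
leave $P$.
\end{itemize}
Thus $d(P)\le 2k$ whenever $P$ breaks at most $k$ edges. For a labelling $A$,
put
\[
  \lambda(A)=\min\{d(P) : P\supseteq A \text{ is a labelling}\}.
\]

\begin{lemma}\label{lem:lambda}
Given a labelling $A$ and an integer $b\ge0$, we can decide whether
$\lambda(A)\le b$ in $\bigoh^*(2^b)$ time.
\end{lemma}
\begin{proof}
Replace every edge of $\lift$ by two opposite arcs, and call two distinct nodes
above the same vertex a \emph{forbidden pair}. Search the current digraph from
$A$, stopping as soon as both nodes of a forbidden pair have been reached. This
visits at most $n+1$ nodes. If the search ends without such a pair, accept.
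Otherwise, give up if $b$ paths have already been reversed. If fewer have,
branch on the two nodes of the pair, reverse the path found from $A$ to the
chosen node, and repeat.

Let $P\supseteq A$ be finite. Reversing a path that starts in $A$ decreases the
number of arcs leaving $P$ by one if the path ends outside $P$, and does not
change it otherwise. When we accept, the nodes reached form a labelling
$P\supseteq A$ that no arc leaves, so $d(P)\le b$. Conversely, let
$P\supseteq A$ be a labelling with $d(P)\le b$. Every forbidden pair has a node
outside $P$. In the branch that always chooses such a node, at most $d(P)$
reversals can occur, and after $d(P)$ of them the search cannot leave $P$.
Hence this branch accepts.
\end{proof}

\subsection{Two Labels per Vertex}

A \emph{seed} is a labelling $A$ that labels at least one vertex in every
component of $G$. Call a labelling $P\supseteq A$ \emph{optimal} if
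$d(P)=\lambda(A)$, and let $T(A)$ be the union of all optimal labellings. The
next lemma is the heart of the proof.

\begin{lemma}\label{lem:two}
If $A$ is a seed, then $T(A)$ is a 2-list and $d(T(A))\le\lambda(A)$.
\end{lemma}
\begin{proof}
It suffices to prove both assertions for every union $U$ of finitely many (and
at least one) optimal labellings. Indeed, any three nodes of $T(A)$ lie in such
a union. So $T(A)$ is then a 2-list, hence finite, hence itself such a union.

We prove $d(U)\le\lambda(A)$ by induction on the number of labellings. If $P$
is optimal, then $U\cap P$ is a labelling containing $A$, so
$d(U\cap P)\ge d(P)$. Submodularity gives $d(U\cup P)\le d(U)$.

Let $m(v)$ be the number of nodes of $U$ above $v$, and let $U_1$ consist of
the nodes of $U$ above vertices with $m(v)=1$. All optimal labellings agree
with $A$, so $m=1$ on the vertices labelled by $A$. Thus $U_1$ is a labelling
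containing $A$, and
\begin{equation}\label{eq:tight}
  d(U)\le\lambda(A)\le d(U_1).
\end{equation}
Now compare the contributions to $d(U)$ and $d(U_1)$ of the edges above an edge
$uv$ with $m(u)\le m(v)$. If $m(v)\le1$, they are equal. Suppose that
$m(v)\ge2$. The contribution to $d(U)$ is at least $m(v)-m(u)$, because the
edges form a perfect matching. The contribution to $d(U_1)$ is $1$ if $m(u)=1$,
and $0$ otherwise. So no edge contributes more to $d(U_1)$ than to $d(U)$, and
an edge with $m(u)\le2<m(v)$ contributes strictly less. By~\eqref{eq:tight}
there is no edge of the latter kind. Every component of $G$ has a vertex with
$m=1$, and therefore $m\le2$ everywhere.
\end{proof}

The labelling that we are looking for need not be optimal, but it will be
connected to the seed. Say that $P$ is \emph{anchored at $A$} if $A\subseteq P$
and every node of $P$ is reachable from $A$ in $\lift[P]$.

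\begin{theorem}\label{thm:lists}
Given a seed $A$ and an integer $k\ge0$, in $\runtime$ time we can compute at
most $(2k+1)^{2k}$ 2-lists such that every labelling that is anchored at $A$
and breaks at most $k$ edges is contained in one of them.
\end{theorem}
\begin{proof}
We use the following recursion. If $\lambda(A)>2k$, stop. Otherwise output the
set $R$ of nodes reachable from $A$ in $\lift[T(A)]$. Then recurse on
$A\cup\{x\}$ for every node $x\notin R$ that has a neighbour in $R$ and for
which $A\cup\{x\}$ is a labelling.

By Lemma~\ref{lem:two}, $R$ is a 2-list. A node $x$ lies in $T(A)$ exactly when
$A\cup\{x\}$ is a labelling with $\lambda(A\cup\{x\})=\lambda(A)$. Hence $R$
can be found by a graph search with polynomially many calls to
Lemma~\ref{lem:lambda}. Every edge leaving $R$ also leaves $T(A)$. So there are
at most $2k$ recursive calls, and $\lambda$ increases in each. The number of
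outputs is therefore at most $\sum_{i=0}^{2k}(2k)^i\le(2k+1)^{2k}$, and the
time bound follows.

Let $P$ be anchored at $A$ and break at most $k$ edges. Then
$\lambda(A)\le d(P)\le2k$, so $R$ is output. If $P\not\subseteq R$, then some
path from $A$ in $\lift[P]$ leaves $R$. Let $x$ be its first node outside $R$.
We recurse on $A\cup\{x\}$, and $P$ is anchored at this seed too. As the
recursion is finite, some output contains $P$.
\end{proof}

Each level of the recursion moves $\bigoh(n)$ steps away from its seed. Thus
all nodes visited are within distance $\bigoh((k+1)n)$ of the initial seed.

\section{List Labelling}\label{sec:lists}

We next choose labels from a 2-list in which some pairs of choices exclude each
other.

\problem{\LL}
{A constraint graph $G$, a 2-list $R$, a seed $A\subseteq R$, a family of
\emph{conflicts} $\{x,y\}\subseteq R$ (possibly with $x=y$), and an integer
$k\ge0$.}
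{Find a labelling $P$ with $A\subseteq P\subseteq R$ that contains no conflict
and breaks at most $k$ edges, or report that there is none.}

Minimizing $d(P)$ would be an instance of \ASAT. However, $d$ counts a broken
edge once if it has a blank end and twice otherwise. To correct this, we guess
a set that separates the blank vertices from the labelled ends of broken edges.
Throughout the section, $W$ is the set of vertices labelled by $A$, and
important sets are taken in $G$ with respect to $W$.

\subsection{Covering the Blank Vertices}

\begin{lemma}\label{lem:push}
If $P$ is a solution with the fewest nodes, then every component $C$ of the
subgraph induced by the blank vertices is important.
\end{lemma}
\begin{proof}
Suppose that $C'\supsetneq C$ is connected, avoids $W$, and has
$|\delta(C')|\le|\delta(C)|$. Obtain $P'$ from $P$ by erasing all labels in
$C'$. Among the edges with an end in $C'$, the labelling $P$ breaks at least
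those in $\delta(C)$, while $P'$ breaks at most those in $\delta(C')$. Other
edges are unaffected, so $P'$ is a solution. It is smaller than $P$, because
$C'\setminus C$ contains a neighbour of $C$, and $P$ labels this neighbour.
\end{proof}

\begin{lemma}\label{lem:cover}
In $\runtime$ time we can list vertex sets $B$ with the following property. If
$C_1,\dots,C_r$ are important sets with $\sum_i|\delta(C_i)|\le k$, and $Q$ is
a set of at most $2k$ vertices outside their union, then some listed $B$
contains every $C_i$ and avoids $Q$.
\end{lemma}
\begin{proof}
Since $W$ meets every component of $G$, each important set has
$|\delta(C)|\ge1$. For $1\le j\le k$, use Proposition~\ref{prop:important} to
list the family $\cC_j$ of important sets with $|\delta(C)|=j$. Give its
members distinct numbers between $1$ and $4^jn$, and let
$s_j=2k4^j\lceil\log_2(4^jn)\rceil+1$. A \emph{block of order $j$} is the union
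of the members of $\cC_j$ whose numbers lie in one residue class modulo one of
the first $s_j$ primes. We list all unions of blocks whose orders sum to at
most $k$, including the empty union.

Suppose that $C_i\in\cC_j$. At most $2k4^j$ members of $\cC_j$ meet $Q$. The
number of each of them differs from that of $C_i$ by a nonzero integer with at
most $\log_2(4^jn)$ prime divisors. Hence one of the first $s_j$ primes divides
none of these differences, and some block of order $j$ contains $C_i$ and
avoids $Q$. The union of these $r$ blocks is the required set.

Put $L=\ln(3n)$. As the $s$th prime is $\bigoh(s^2)$, there are at most
$(2^jkL)^c$ blocks of order $j$, for an absolute integer constant $c$. There
are $2^k$ sequences of orders with sum at most $k$, so we list at most
$2^k(2kL)^{ck}$ sets. This is $2^{\bigoh(k\log k)}\cdot\bigoh(n)$, since
$L^{ck}\le(ck)!\,e^L$.
\end{proof}

\subsection{Reduction to Almost 2-SAT}

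\begin{theorem}\label{thm:listlabelling}
\LL{} can be solved in $\runtime$ time.
\end{theorem}
\begin{proof}
For each set $B$ from Lemma~\ref{lem:cover}, we look for a solution whose blank
vertices all lie in $B$. Skip $B$ if some vertex outside $B$ has no node of $R$
above it. Otherwise regard every $x\in R$ as a Boolean variable meaning
``$x\in P$'', and every other node as the constant false. Take $2k+1$ copies of
each of the following \emph{hard} clauses:
\begin{itemize}
\item $x$, for $x\in A$;
\item $\neg x\vee\neg y$, if $\{x,y\}$ is a conflict or $x,y\in R$ are distinct
nodes above the same vertex;
\item the disjunction of the one or two nodes of $R$ above $v$, for
$v\notin B$.
\end{itemize}
For every $x\in R$ and every edge $xy$ of $\lift$, lying above $e$ say, add the
\emph{soft} clause $\neg x\vee y$. Take two copies of it if $e$ has an end in
$B$, and one copy otherwise. Apply Proposition~\ref{prop:sat} with $b=2k$.

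The assignments satisfying the hard clauses are exactly the conflict-free
labellings $P$ with $A\subseteq P\subseteq R$ whose blank vertices lie in $B$.
For such a $P$, the falsified soft clauses correspond to the edges of $\lift$
leaving $P$. An edge $e$ of $G$ therefore has the following cost.
\begin{center}
\begin{tabular}{|l|c|}
\hline
Status of $e$ & Falsified copies\\
\hline\hline
not broken & $0$\\
broken, one end blank (and hence in $B$) & $2$\\
broken, both ends labelled, no end in $B$ & $2$\\
broken, both ends labelled, some end in $B$ & $4$\\
\hline
\end{tabular}
\end{center}
So every assignment falsifying at most $2k$ clauses is a solution.

Conversely, let $P$ be a solution with the fewest nodes, and let $Q$ be the set
of labelled ends of its broken edges. The blank components are important by
Lemma~\ref{lem:push}, and their boundaries are disjoint sets of broken edges.
By Lemma~\ref{lem:cover}, some listed $B$ contains all blank vertices and
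avoids $Q$. For this $B$ the last row of the table does not occur, so $P$
falsifies at most $2k$ clauses.
\end{proof}

\section{Algorithm for Euclidean Domains}\label{sec:algorithm}

Fix an effective Euclidean domain $\D$ and let $\K$ be its field of fractions.
We solve equations over $\K$, and enforce membership in $\D$ through conflicts.

\subsection{Equations over the Field of Fractions}\label{ssec:fractions}

An equation $au+bv=c$ is \emph{proper} if $u\ne v$ and $ab\ne0$. The
\emph{primal graph} of a system has the variables as vertices and the proper
equations as edges. A proper equation determines $v=(c-au)/b$ from $u$, so
affine expressions can be propagated along walks.

We store elements of $\K$ as unreduced fractions. After a walk of length
$\ell$, each coefficient is a sum of at most $\ell+1$ products divided by one
product, and each product has $\bigoh(\ell+1)$ factors taken from the equations
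and the initial expression. By (E1), propagation takes polynomial time.

\begin{lemma}\label{lem:field}
Let $t$ be a variable of a two-variable system over $\K$ with connected primal
graph. One of the following holds.
\begin{enumerate}[(a)]
\item There is no solution over $\K$.
\item There is exactly one solution over $\K$.
\item There are polynomials $p_v=\alpha_v+\beta_v\tau$, with $p_t=\tau$, that
satisfy all equations identically, and the solutions are exactly their
evaluations at the points $\tau\in\K$.
\end{enumerate}
In polynomial time we can determine the case and compute the solution or the
polynomials.
\end{lemma}
\begin{proof}
Propagate $p_t=\tau$ along a spanning tree. Every remaining equation becomes a
linear equation in $\tau$, which holds never, for exactly one value, or
identically.
\end{proof}

For a finite nonempty set $W$, let $\Sigma_W$ be the set of polynomials
$\alpha+\beta\xi_t$ with $\alpha,\beta\in\K$ and $t\in W$, where the $\xi_t$
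are indeterminates.

\begin{lemma}\label{lem:helly}
Let $\Omega\subseteq\K^W$ be the solution set of a given two-variable system in
the unknowns $\xi_t$. For $p\in\Sigma_W$, put
$\Omega_p=\{\omega\in\Omega : p(\omega)\in\D\}$. If $F\subseteq\Sigma_W$ is
finite and nonempty and $\Omega_p\cap\Omega_q\ne\emptyset$ for all $p,q\in F$,
then $\bigcap_{p\in F}\Omega_p\ne\emptyset$. Moreover, we can test in
polynomial time whether $\Omega_p\cap\Omega_q=\emptyset$.
\end{lemma}
\begin{proof}
Check the equations without variables directly, and apply
Lemma~\ref{lem:field} to each component. If $\Omega=\emptyset$, we are done.
Otherwise $\Omega$ is parameterized by independent parameters
$\tau_1,\dots,\tau_r\in\K$, and every $p\in\Sigma_W$ becomes an affine function
of at most one of them. If this function is constant, then $\Omega_p$ is
$\Omega$ or $\emptyset$, and (E2) tells us which. If it is
$\alpha+\beta\tau_i$ with $\beta\ne0$, then $\Omega_p$ is defined by
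$\tau_i\in-\alpha/\beta+(1/\beta)\D$.

We may thus treat each parameter separately. After scaling it by a common
denominator, its conditions become congruences $\tau\equiv a_j\pmod{b_j}$ in
$\D$ with $b_j\ne0$. Two of them are compatible exactly when
$b_jx+b_hy=a_j-a_h$ is solvable, which (E2) decides. Suppose that every two are
compatible. For each prime $\rho$ dividing some modulus (up to units), choose a
modulus $b_h$ in which $\rho$ has the largest exponent $f$, and require
$\tau\equiv a_h\pmod{\rho^f}$. The Chinese Remainder Theorem provides a $\tau$
meeting all these requirements. Any power of $\rho$ dividing some $b_j$ also
divides $b_h$, hence $a_j-a_h$, and hence $\tau-a_j$. So $\tau$ satisfies every
congruence.
\end{proof}

\subsection{Iterative Compression}\label{ssec:compression}

An instance is positive exactly when some assignment violates equations of
total weight at most $k$. The following steps preserve this property. Remove
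the equations without variables, charging the false ones to $k$, and reject if
$k<0$. Replace each equation of weight $w$ by $\min(w,k+1)$ unweighted copies.
Add a new variable $z$ and a set $S_0$ of $k+1$ copies of $z=0$, and rewrite
every other one-variable equation $au=c$ as $au+z=c$. Now all equations outside
$S_0$ are proper. From a solution to the new instance we recover one to the old
instance by taking the removed false equations and those equations all of whose
copies are deleted.

Starting from $S_0$, insert the other equations one at a time, maintaining a
solution of size at most $k$. If some subsystem has none, reject. After each
insertion, let $X$ consist of $S_0$, the previous solution and the new
equation. It remains to solve the following problem in $\runtime$ time.

\problem{$\MinLin(\D)$ \textsc{Compression}}
{An integer $k\ge0$, an unweighted two-variable system $S$ over $\D$, and
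$X\subseteq S$ with $1\le|X|\le2k+2$ such that $S-X$ is consistent and consists
of proper equations.}
{Find $Z\subseteq S$ with $|Z|\le k$ for which $S-Z$ is consistent, or report
that there is none.}

\subsection{The Compression Algorithm}

Let $W$ be the set of variables of $X$, which we call \emph{terminals}. Let $G$
be the primal graph of $S-X$ on all variables of $S$, with the components that
contain no terminal removed. We make $G$ a constraint graph over $\Sigma_W$ by
giving the edge $au+bv=c$ the permutation $p\mapsto(c-ap)/b$. Thus two labels
are matched along an edge exactly when they satisfy its equation identically.
Using Lemma~\ref{lem:field}, compute a solution $\varphi_0$ of $S-X$ over $\K$,
defined on all variables of $S$.

The algorithm tries all choices in Steps 1--4, and rejects if none of them
produces an output.
\begin{enumerate}
\item Choose $X'\subseteq X$ with $|X'|\le k$.
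\item Choose a seed $A_0$ in which every non-terminal is blank, and every
terminal $t$ is blank, labelled $\xi_t$, or labelled with the constant
$\varphi_0(t)$.
\item Choose one of the 2-lists $R$ given by Theorem~\ref{thm:lists} for $A_0$
and $k$.
\item Choose a labelling $A\subseteq R$ that labels exactly the terminals.
\item Substitute the labels of $A$ into $X-X'$. This gives a two-variable
system in the unknowns $\xi_t$; let $\Omega\subseteq\K^W$ be its solution set.
Declare nodes $(u,p),(v,q)\in R$, possibly equal, to be in conflict if
$\Omega_p\cap\Omega_q=\emptyset$.
\item Solve \LL{} for $G$, $R$, $A$, these conflicts and the budget $k-|X'|$.
If a labelling is found, output $X'$ together with the edges that it breaks.
\end{enumerate}

\subsection{Correctness and Running Time}

\begin{lemma}\label{lem:sound}
Every set output by the algorithm is a solution.
\end{lemma}
\begin{proof}
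The output has size at most $k$. Let $P$ be the labelling found in Step~6. It
contains no conflict, so Lemma~\ref{lem:helly} gives a point $\omega\in\Omega$
at which all its labels take values in $\D$. Assign these values to the
labelled variables. Give all other variables their values in one fixed solution
of $S-X$ over $\D$. The equations of $X-X'$ hold because $A\subseteq P$ and
$\omega\in\Omega$. An equation of $S-X$ that is not a broken edge either has no
labelled variable, or has two labels that satisfy it identically. In both cases
it holds.
\end{proof}

\begin{lemma}\label{lem:complete}
If there is a solution, then the algorithm produces an output.
\end{lemma}
\begin{proof}
Let $Z$ be a solution, let $\varphi$ satisfy $S-Z$ over $\D$, and choose
$X'=X\cap Z$. Define $\omega\in\K^W$ by $\omega_t=\varphi(t)$. We construct a
labelling $P$. The components of $G-Z$ without terminals stay blank. In every
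other component $H$, pick a terminal $t$ as its \emph{root} and apply
Lemma~\ref{lem:field} to the edges of $H$. Both $\varphi$ and $\varphi_0$
satisfy these equations, so case (a) does not occur. In case (b) they agree on
$H$, and we label each vertex $v$ of $H$ with the constant $\varphi_0(v)$. In
case (c) we label it with $p_v(\xi_t)$. In both cases the labels are matched
along all edges of $H$, and the label of $v$ takes the value $\varphi(v)$ at
$\omega$.

The nodes of $P$ above the roots form a seed $A_0$ that is tried in Step~2. The
labelling $P$ is anchored at $A_0$ and breaks only edges of $Z-X'$, of which
there are at most $k-|X'|$. By Theorem~\ref{thm:lists}, some $R$ in Step~3
contains $P$. In Step~4, let $A$ be the part of $P$ above $W$. Since $\varphi$
satisfies $X-X'$, we have $\omega\in\Omega$. Since $\varphi$ takes values in
$\D$, we have $\omega\in\Omega_p$ for every label $p$ of $P$. Hence $P$
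contains no conflict, and Step~6 finds a labelling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{ssec:compression} and Lemmas~\ref{lem:sound}
and~\ref{lem:complete}, it remains to bound the time for one compression. As
$|X|$ and $|W|$ are $\bigoh(k+1)$, Steps 1, 2 and 4 have $2^{\bigoh(k+1)}$
choices in total. Step~3 has at most $(2k+1)^{2k}$ choices. Each execution of
Step~3 or Step~6 takes $\runtime$ operations, by Theorems~\ref{thm:lists}
and~\ref{thm:listlabelling}. Every label that is examined arises from a label
of $A_0$ by propagation along a walk of length $\bigoh((k+1)n)$. By
Section~\ref{ssec:fractions}, these labels can be computed and compared, and
Step~5 can be carried out, in time polynomial in $k$ and the input size. The
total is $\runtime$.
\end{proof}

\section{Conclusions and Discussion}\label{sec:conclusion}

The combinatorial reason for the tractability of $\MinLin(\D)$ is that optimal
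labellings offer each vertex at most two labels. This holds for arbitrary
permutation constraints and does not involve the ring. Beyond (E1) and (E2),
the Euclidean structure entered only in Lemma~\ref{lem:helly}, to show that
finitely many pairwise intersecting cosets $a+b\D$ have a common point.
Theorem~\ref{thm:main} therefore holds, with the same proof, for every integral
domain that has this Helly property and satisfies (E1) and (E2);
compare~\cite{DJOOWj}. Our argument bypasses the enumeration theorem for
important balanced subgraphs and does not reprove it. That theorem has other
uses~\cite{DJOOW26}.

Only Theorem~\ref{thm:lists} and Lemma~\ref{lem:cover} take more than
single-exponential time. Can both be improved to $\bigoh^*(2^{\bigoh(k)})$?
This would give the same bound for $\MinLin(\D)$, and in particular for
\textsc{Edge Multicut}.

\appendix
\section{Proofs of the Two Textbook Facts}\label{app}

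Neither proof is new. The first follows~\cite{CLL} and the second
follows~\cite{KW}.

\begin{proof}[Proof of Proposition~\ref{prop:important}]
Let $v\notin W$. We search for an important set $C\ni v$ with
$|\delta(C)|\le j$. We maintain a connected set $Y\subseteq C$ and a set
$W'\supseteq W$ disjoint from $C$, initially $\{v\}$ and $W$. Let $\mu$ be the
size of a minimum $(Y,W')$-cut, and stop if $\mu>j$. By a maximum flow
computation, find the largest connected set $Y^+\supseteq Y$ that avoids $W'$
and has $|\delta(Y^+)|=\mu$. Since $|\delta(C\cap Y^+)|\ge\mu$, submodularity
gives $|\delta(C\cup Y^+)|\le|\delta(C)|$. So $Y^+\subseteq C$ by importance.

If all edges leaving $Y^+$ end in $W'$, then $C=Y^+$, and we record this
candidate. Otherwise pick a neighbour $u\notin Y^+\cup W'$ of $Y^+$, and branch
into $(Y^+\cup\{u\},W')$ and $(Y^+,W'\cup\{u\})$. The first branch increases
$\mu$, and the second increases the number $\nu$ of edges between the two sets.
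Neither quantity ever decreases, and $\nu\le\mu\le j$ unless we stop. So
candidates occur at depth at most $2j$, and there are at most $4^j$ of them.
Finally, a candidate $Y$ is important exactly when $Y^+=Y$ for $W'=W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sat}]
By inserting the clauses one at a time, we may assume that we know an
assignment falsifying at most $b+1$ clauses. Rename literals so that it is the
all-false assignment. Then at most $b+1$ clauses have only positive literals.
For each of them, branch in at most three ways: delete it and decrease $b$ (if
$b>0$), or delete it and put one of its variables into a set $A$ of variables
required to be true.

Build a digraph on the variables from the remaining clauses. A clause
$\neg x\vee y$ gives an arc $x\to y$. A clause $\neg x\vee\neg y$, possibly
with $x=y$, gives a new node $c$, an arc $x\to c$ and a forbidden pair
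$\{c,y\}$. If a node set $P$ contains no forbidden pair, then making exactly
its variables true falsifies only clauses whose arcs leave $P$. Conversely,
given an assignment, let $P$ consist of the true variables and the nodes $c$
whose partner $y$ is false. Then $P$ contains no forbidden pair, and exactly
the arcs of falsified clauses leave it. So we need a set $P\supseteq A$ with no
forbidden pair and at most $b$ leaving arcs. The procedure in the proof of
Lemma~\ref{lem:lambda} applies unchanged to any finite digraph with forbidden
pairs, and finds such a set in $\bigoh^*(2^b)$ time if one exists.
\end{proof}

\end{document}
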